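\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introdegen}{Theorem \ref{thm:degen}}
\newtheorem*{introbetti}{Theorem \ref{thm:betti}}
\newtheorem*{introkodaira}{Corollary \ref{cor:kodaira}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\mathcal{O}^\flat}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
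\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[de Rham Theory for Singular Schemes]{de Rham Theory for Liftable Schemes\\ with Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper scheme in characteristic $p$ which lifts to the Witt vectors, and let $U$ be its smooth locus. With no hypothesis on the singularities, we prove that the Hodge classes of $X$ of degree less than $p-1$ are permanent cycles in the Hodge-de Rham spectral sequence of $U$, and that in these degrees every class violating Kodaira vanishing for a liftable ample line bundle dies on $U$. In particular, Kodaira vanishing holds for liftable polarized Cohen-Macaulay varieties of dimension less than $p$ with isolated singularities. For general singularities, a lift modulo a fixed power of $p$ is not enough.
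\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p$ and let $W$ be its ring of Witt vectors. For a smooth proper $k$-scheme $X$ which lifts mod $p^2$, Deligne and Illusie \cite{di} proved that the spectral sequence
\[
E_1^{st}=H^t(X,\Omega^s_X)\Rightarrow H^{s+t}_{\dR}(X)
\]
has no non-zero differentials in total degree less than $p$. With Raynaud, they deduced that $H^m(X,L^{-1})=0$ for $L$ ample and $m<\min(\dim X,p)$. It is natural to ask how much of this survives when $X$ is singular.

Previous answers restrict the local structure of $X$. Satriano \cite{sat} carried Steenbrink's degeneration theorem for quotient singularities \cite{steen} over to isolated linearly reductive singularities by working on a smooth tame stack. He also obtained a vanishing theorem, provided that all sheaves of reflexive differentials are Cohen-Macaulay. Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite[\S 3]{bblsz} used the derived de Rham complex to prove Kodaira vanishing, in degrees below the codimension of the singular locus, for liftable local complete intersections. In each case the singularities come with a well-behaved substitute for $\Omega^\bullet_X$, to which one applies the method of Deligne-Illusie. A general singularity comes with no such substitute.

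In this paper we allow all singularities. The statements must then change, since Kodaira vanishing fails for singular varieties already in characteristic $0$ \cite{aj}. What remains true in characteristic $0$, by resolution of singularities and \cite{gr}, is that the failure disappears upon restriction to the smooth locus. We prove that the same holds in characteristic $p$ for schemes which lift to $W$. No resolution of $X$ is assumed to exist, and the lift need not be equisingular in any sense; it may, for instance, be a smoothing.

In the next three statements, $\cX$ is a proper flat $W$-scheme with special fiber $X$, and $U$ is the smooth locus of $X$. We write $\LL^s_X$ for the $s^{th}$ derived exterior power of the cotangent complex, so that $\LL^0_X=\OO_X$ and $\LL^s_X|U=\Omega^s_U$.

\begin{introdegen}
If $s+t<p-1$, then all differentials of the Hodge-de Rham spectral sequence of $U$ vanish on the image of
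\[
H^t(X,\LL^s_X)\longrightarrow H^t(U,\Omega^s_U).
\]
\end{introdegen}

This image contains the classes which vanish to high order along the singular locus (Remark \ref{rmk:interior}). Its size is controlled by the topology of the geometric generic fiber $\cX_{\Kb}$.

\begin{introbetti}
If $m<p-1$, then
\[
\sum_{s+t=m}\rk\big(H^t(X,\LL^s_X)\to H^t(U,\Omega^s_U)\big)\leq\dim H^m(\cX_{\Kb},\Fp).
\]
\end{introbetti}

An equivariant form of this bound, applied to cyclic covers, gives a vanishing theorem (Theorem \ref{thm:van}). Its main case is the following.

\begin{introkodaira}
Suppose $X$ has pure dimension $n$, and let $L$ be an ample line bundle on $X$ which lifts to $\cX$. Then the restriction map
\[
H^m(X,L^{-1})\longrightarrow H^m(U,L^{-1})
\]
is zero for $m<\min(n,p-1)$. If $X$ is Cohen-Macaulay and smooth outside a closed subset of codimension $c\leq n$, then $H^m(X,L^{-1})=0$ for $m<\min(c,p-1)$.
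\end{introkodaira}

The last assertion is the positive characteristic analogue of the theorem of Arapura and Jaffe \cite{aj}. For isolated Cohen-Macaulay singularities and $n<p$, it is the full Kodaira vanishing theorem.

We assume more about the lift than Deligne and Illusie do, and this is unavoidable. For every odd $p$ and every $r$, we construct in Proposition \ref{prop:pinch} a polarized integral surface with one singular point which lifts mod $p^r$ and violates the first assertion of Corollary \ref{cor:kodaira}. These surfaces are not normal, and we do not know whether a lift mod $p^2$ suffices for the second assertion. Our range of degrees is also shorter by one. Thus our results do not subsume those of \cite{sat} and \cite{bblsz} for the singularities treated there.

The difficulty is the following. The de Rham complex of $U$ does decompose in degrees less than $p$, but $U$ is not proper, so one can neither count dimensions nor apply Serre vanishing. The scheme $X$ is proper, but its derived de Rham complex is in general not coherent. We replace both finiteness arguments by passing to the perfection of prismatic cohomology. On $X$, the perfection is computed by the \'etale cohomology of the generic fiber, however bad the singularities are. On $U$, passing to the perfection in degree $m$ loses only $p^{m/(p-1)}$-torsion. Since $W$ is unramified, a loss of less than one power of $p$ is no loss at all.

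Several of these ideas come from earlier work. We rely on the prismatic theory of Bhatt and Scholze \cite{bs}, the filtered comparison of Li and Liu \cite{ll}, and Scholze's primitive comparison theorem \cite{survey}. The constant $m/(p-1)$ is the one familiar from integral $p$-adic Hodge theory \cite{bms}. Bhatt \cite{bhatt} used perfections and the topology of the generic fiber to prove Kodaira vanishing up to finite covers. Farb, Kisin, and Wolfson \cite[Prop 2.2.3]{fkw} compared the restriction maps on de Rham and \'etale cohomology for open subsets of a \emph{smooth} proper scheme; their argument uses the finite generation of its prismatic cohomology, which is unavailable here. The passage from topology to vanishing through cyclic covers is due to Koll\'ar and Esnault-Viehweg; see \cite{ev}.

Here is an outline of the paper. Section \ref{sec:review} recalls what we need about prismatic cohomology and gives a criterion for a Hodge class on a smooth, not necessarily proper, scheme to be a permanent cycle. Section \ref{sec:perf} studies the perfection; its main result is Proposition \ref{prop:core}. In Section \ref{sec:dr} we deduce Theorems \ref{thm:degen} and \ref{thm:betti}, with the inclusion of $U$ replaced by any morphism from a smooth $W$-scheme. Section \ref{sec:van} contains the vanishing theorem and the examples.

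\medskip
\noindent\textbf{Notation.} We let $K$ be the fraction field of $W$, and $C$ the completion of an algebraic closure $\Kb$. Calligraphic letters $\cX,\cY,\cU$ denote flat separated $W$-schemes of finite type, and $X,Y,U$ denote their special fibers. We write $\dR_Y$ for the (uncompleted) derived de Rham complex of $Y$ over $k$, $\Fil^\bullet$ for its Hodge filtration, and $H^m_{\dR}(Y)$ for its cohomology. Thus $\gr^s\dR_Y=\LL^s_Y[-s]$, and for smooth $Y$ we have $\Fil^s\dR_Y=\Omega^{\geq s}_Y$. Cohomology with coefficients in $\Fp$ is \'etale cohomology. If $M$ is a complex and $a$ is a scalar, then $M/a$ denotes the cone of multiplication by $a$.

\section{Deligne-Illusie via Prismatic Cohomology}
\label{sec:review}

\subsection{Review of Prismatic Cohomology}
Let $\mathfrak{S}=W[[u]]$, with the Frobenius lift $\varphi(u)=u^p$, and identify $W$ with $\mathfrak{S}/(u-p)$. Given $\cY$, let $D=D(\cY)$ be the derived prismatic cohomology of its $p$-adic completion relative to $(\mathfrak{S},(u-p))$, reduced mod $p$ \cite[\S 7.2]{bs}. It is a derived $u$-complete complex of $k[[u]]$-modules equipped with a Frobenius map $\varphi^*D\to D$. We use the following facts, all of which are functorial in $\cY$.

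\begin{enumerate}
\item[(P1)] There is an isomorphism $(\varphi^*D)/u\simeq R\Gamma(Y,\dR_Y)$, and prismatic cohomology commutes with completed base change in the prism \cite[Thm 1.8, \S 7.2]{bs}.
\item[(P2)] The complex $\varphi^*D=N^0$ has a decreasing Nygaard filtration $N^\bullet$, for which multiplication by $u$ refines to maps $u:N^i\to N^{i+1}$. Frobenius refines to a filtered map from $N^\bullet$ to $u^\bullet D$. Dividing by $u^i$ gives maps $\varphi_i:N^i\to D$ with $\varphi_{i+1}\circ u=\varphi_i$. If $\cY$ is smooth, then the filtration is complete, $D/u=R\Gamma(Y,\mathcal{H})$ for a complex of sheaves $\mathcal{H}$ whose $j^{th}$ cohomology sheaf is $\Omega^j_Y$, and $\varphi_i$ identifies $N^i/N^{i+1}$ with $R\Gamma(Y,\tau^{\leq i}\mathcal{H})$. See \cite[Thms 6.3, 15.3]{bs} and \cite[\S 5.1]{bl}.
\item[(P3)] For a smooth $W$-algebra $R$, there is an $\mathfrak{S}$-linear map from the Frobenius twist of the prismatic cohomology of $R$ to the $p$-completed derived de Rham complex $\dR_{R/\mathfrak{S}}$. It takes the Nygaard filtration to the Hodge filtration and is an isomorphism on $\gr^i$ for $i<p$ \cite[\S 4]{ll}.
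\end{enumerate}

The fact that our base is $W$, and not a ramified extension, lets us split the graded pieces in (P3).

\begin{lemma}
\label{l:split}
There is a $k[[u]]$-linear filtered map, functorial in $\cY$,
\[
N^i\longrightarrow\bigoplus_{t=0}^{p-1}u^t\,R\Gamma(Y,\Fil^{i-t}\dR_Y),
\]
which for $m<p$ induces an isomorphism
\[
N^m/N^{m+1}\simeq\bigoplus_{s+t=m}u^t\,R\Gamma(Y,\LL^s_Y)[-s].
\]
\end{lemma}

\begin{proof}
Let $R$ be a smooth $W$-algebra. As an $\mathfrak{S}$-algebra, $R$ is the tensor product over $\mathfrak{S}$ of $R\otimes_W\mathfrak{S}$ and $W$. The K\"unneth formula therefore gives, after $p$-completion, a filtered isomorphism
\[
\dR_{R/\mathfrak{S}}\simeq\dR_{R/W}\otimes_W\dR_{W/\mathfrak{S}}.
\]
The last factor is the divided power envelope of $(u-p)$ with its divided power filtration. Modulo $p$ and $\Fil^p$, it is $k[u]/u^p$ with the $u$-adic filtration. Composing (P3) with this quotient map gives the lemma for $\Spec R$. The general case follows by left Kan extension from polynomial algebras and Zariski descent.
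\end{proof}

For $m<p$, we take $H^m$ of this isomorphism and apply $\varphi_m$. The result is a functorial $k$-linear map
\[
\theta:\bigoplus_{s+t=m}H^t(Y,\LL^s_Y)\simeq H^m(N^m/N^{m+1})\longrightarrow H^m(D/u).
\]

\subsection{Smooth Schemes}
In this subsection $\cU$ is smooth of relative dimension at most $n$, and $D=D(\cU)$. We do not assume that $\cU$ is proper.

\begin{lemma}
\label{l:cone}
Let $Q$ be the cone of $\varphi_m:N^m\to D$. Then $H^i(Q)=0$ for $i\leq m$, and $u^n$ kills $H^i(Q)$ for all $i$. Moreover, for every $r\geq1$, the map $\varphi_m$ induces an isomorphism
\[
H^m(N^m/N^{m+r})\simeq H^m(D/u^r).
\]
In particular, $\theta$ is an isomorphism for $m<p$.
\end{lemma}

\begin{proof}
Filter $N^m$ by the $N^{m+j}$ and $D$ by the $u^jD$. By (P2), the cone $Q$ has a complete filtration with graded pieces $R\Gamma(U,\tau^{>m+j}\mathcal{H})$ for $j\geq0$. These are killed by $u$, lie in degrees greater than $m$, and vanish for $j\geq n$. The cone of $N^m/N^{m+r}\to D/u^r$ is built from the first $r$ of them.
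\end{proof}

The last statement of the lemma is a form of the Deligne-Illusie decomposition. The next proposition replaces the dimension count which usually follows it.

\begin{proposition}
\label{prop:criterion}
Let $m=s+t<p$ and $\eta\in H^t(U,\Omega^s_U)$. If $\theta(\eta)$ lifts to $H^m(D/u^{n+1})$, then $\eta$ lifts to $H^m(U,\Omega^{\geq s}_U)$. Equivalently, all differentials of the Hodge-de Rham spectral sequence of $U$ vanish on $\eta$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:cone}, the class $u^t\eta\in H^m(N^m/N^{m+1})$ lifts to $H^m(N^m/N^{m+n+1})$. Apply the filtered map of Lemma \ref{l:split} to a lift and take the coefficient of $u^t$. This is a class in $H^m(U,\Fil^s/\Fil^{s+n+1})$ lifting $\eta$, and $\Fil^{s+n+1}\dR_U=0$.
\end{proof}

\section{Passing to the Perfection}
\label{sec:perf}

Let $\Ob$ be the tilt of $\OO_C$. A compatible system of $p$-power roots of $p$ defines a map of prisms $\mathfrak{S}\to W(\Ob)$ and a flat map $k[[u]]\to\Ob$. For a rational number $\lambda\geq0$, we write $u^\lambda$ for an element of the valuation ring $\Ob$ whose valuation is $\lambda$ times that of $u$. A module is \emph{almost zero} if it is killed by $u^\epsilon$ for all $\epsilon>0$.

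Given $\cY$, let $D_0$ be the completed base change of $D$ to $\Ob$. By (P1), this is the mod $p$ prismatic cohomology of $\cY_{\OO_C}$. Let $D_e=\varphi^e_*D_0$, and let $D_\infty$ be the $u$-completed colimit of the Frobenius maps
\[
D_0\longrightarrow D_1\longrightarrow D_2\longrightarrow\cdots.
\]
Then $D_\infty/u$ is the cohomology of the perfectoidization of the structure sheaf, reduced mod $p$ \cite[\S 8]{bs}. By flatness,
\[
H^i(D_0/u^r)=H^i(D/u^r)\otimes_{k[[u]]}\Ob
\]
for every integer $r\geq1$. We first bound what is lost in the colimit for a smooth scheme.

\begin{lemma}
\label{l:loss}
Let $\cU$ be smooth of relative dimension at most $n$, and let $r\geq1$.
\begin{enumerate}
\item The kernel of $H^m(D_0/u^r)\to H^m(D_\infty/u^r)$ is killed by $u^{m/(p-1)}$.
\item If $x\in H^{m+1}(D_0/u^{r+n})$ maps to zero in $H^{m+1}(D_\infty/u^{r+n})$, then its image in $H^{m+1}(D_0/u^r)$ is killed by $u^{m/(p-1)}$.
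\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a single Frobenius map $\varphi^*D_0\to D_0$. Extend $N^m$ and $Q$ to $\Ob$ without changing notation, and let $a\in\Ob$ be non-zero. Frobenius factors as
\[
\varphi^*D_0\stackrel{u^m}{\longrightarrow}N^m\stackrel{\varphi_m}{\longrightarrow}D_0,
\]
and the composite of the first arrow with $N^m\to N^0$ is multiplication by $u^m$. By Lemma \ref{l:cone}, $H^{m-1}(Q/a)=0$, so $\varphi_m$ is injective on $H^m(N^m/a)$. Hence $u^m$ kills the kernel of Frobenius on $H^m(\varphi^*D_0/a)$.

In degree $m+1$, the kernel of $\varphi_m$ mod $au^n$ is the image of $H^m(Q/au^n)$, which is the $au^n$-torsion of $H^{m+1}(Q)$. The reduction map $H^m(Q/au^n)\to H^m(Q/a)$ is multiplication by $u^n$, and is therefore zero. Hence, if Frobenius kills a class in $H^{m+1}(\varphi^*D_0/au^n)$, then $u^m$ kills its reduction mod $a$.

Since $\varphi$ is an automorphism of $\Ob$, the map $D_{e-1}\to D_e$ is obtained from $\varphi^*D_0\to D_0$ by applying $\varphi^e_*$. The two statements just proved thus hold for it, with $u^m$ and $u^n$ replaced by $u^{m/p^e}$ and $u^{n/p^e}$. A class which dies in $D_\infty/a$ dies in some $D_e/a$. Descending from $e$ to $0$ and using $\sum_{e\geq1}p^{-e}=1/(p-1)\leq1$, we obtain both assertions.
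\end{proof}

We now identify the perfection for an arbitrary $\cY$. Let $\cY_\eta$ be the adic generic fiber of the $p$-adic completion of $\cY_{\OO_C}$, and let
\[
V=V(\cY)=R\Gamma_v(\cY_\eta,\OO^{\flat+})
\]
be the cohomology of the tilted integral structure sheaf in the $v$-topology. The inclusion $\Fp\subset\OO^{\flat+}$ gives functorial maps
\[
\alpha_r:H^m(\cY_{\Kb},\Fp)\otimes_{\Fp}\Ob\longrightarrow H^m(V/u^r),
\]
which are compatible as $r$ varies.

\begin{lemma}
\label{l:almost}
There is a functorial map $D_\infty\to V$ which is an almost isomorphism mod $u^r$ for every $r$. If $\cY$ is proper, then $\alpha_1$ is almost surjective.
\end{lemma}

\begin{proof}
For the first assertion, we may assume by Zariski descent that $\cY$ is affine. Let $S$ be the $p$-adic completion of the coordinate ring of $\cY_{\OO_C}$. An affinoid perfectoid space $\Spa(R,R^+)$ over $\cY_\eta$ gives a map $S\to R^+$, hence a map from the perfected prismatic cohomology of $S$ to that of $R^+$, which is $W(R^{\flat+})$. These maps define $D_\infty\to V$. It suffices to treat $r=1$, that is, to show that
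\[
S_{\mathrm{perfd}}/p\longrightarrow R\Gamma_v(\cY_\eta,\OO^+/p)
\]
is an almost isomorphism.

Choose a surjection $\OO_C\langle T_1,\dots,T_d\rangle\to S$, and let $S'$ be the $p$-complete $S$-algebra obtained by adjoining compatible $p$-power roots of the $T_i$. It is a completed colimit of finite faithfully flat $S$-algebras. The terms of the completed \v{C}ech nerve of $S\to S'$ are quotients of perfectoid rings, so their perfectoidizations $S_j$ are perfectoid rings \cite[Cor 7.3]{bs}. By arc descent \cite[Prop 8.10, Cor 8.11]{bs}, $S_{\mathrm{perfd}}$ is the totalization of $S_\bullet$.

Let $S_j^+$ be the integral closure of $S_j$ in $S_j[1/p]$. The affinoid perfectoid spaces $\Spa(S_j[1/p],S_j^+)$ form the \v{C}ech nerve of a $v$-cover of $\cY_\eta$, and $\OO^+$ is almost acyclic on each of them \cite[Prop 8.8]{diamonds}. Since $S_j\to S_j^+$ is an almost isomorphism, the first assertion follows.

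If $\cY$ is proper, then $\cY_\eta$ is the analytification of $\cY_C$ and has the same \'etale cohomology as $\cY_{\Kb}$. The second assertion is then the primitive comparison theorem, which says that
\[
H^m(Z,\Fp)\otimes\OO_C/p\longrightarrow H^m(Z,\OO^+/p)
\]
is an almost isomorphism for every proper, possibly singular, rigid space $Z$ over $C$. See \cite[Thm 3.17]{survey}, and \cite[Thm 1.3]{heuer} for the $v$-topology.
\end{proof}

Applying Lemma \ref{l:loss} on the source of a morphism and Lemma \ref{l:almost} on its target, we obtain the result on which the rest of the paper depends.

\begin{proposition}
\label{prop:core}
Let $g:\cU\to\cX$ be a $W$-morphism, with $\cU$ smooth and $\cX$ proper. Let $m<p-1$, and let $A$ and $B$ be the images of
\[
H^m(D(\cX)/u)\to H^m(D(\cU)/u)\quad\text{and}\quad H^m(\cX_{\Kb},\Fp)\to H^m(\cU_{\Kb},\Fp).
\]
\begin{enumerate}
\item We have $\dim_kA\leq\dim_{\Fp}B$.
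\item If $g$ is equivariant for a finite group $G$, then every element of $\Fp[G]$ which kills $B$ also kills $A$.
\item Every element of $A$ lifts to $H^m(D(\cU)/u^{r+1})$ for every $r\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D$ and $V$ for the complexes attached to $\cU$, and let $n$ bound its relative dimension. Set $\delta=m/(p-1)$, and choose a rational number $\epsilon>0$ such that $\lambda=\delta+2\epsilon<1$. Let
\[
\iota:H^i(D/u^r)\otimes_{k[[u]]}\Ob\longrightarrow H^i(V/u^r)
\]
be the natural map. Lemmas \ref{l:loss}(1) and \ref{l:almost} show that
\begin{equation}
\label{eq:ker}
u^{\delta+\epsilon}\text{ kills the kernel of }\iota\text{ on }H^m(D/u)\otimes\Ob.
\end{equation}
Lemma \ref{l:almost} for $\cX$, together with functoriality, gives
\begin{equation}
\label{eq:im}
u^\epsilon\,\iota(A\otimes\Ob)\subset\alpha_1(B\otimes\Ob).
\end{equation}
We also note that, for every $k[[u]]$-module $M$,
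\begin{equation}
\label{eq:pure}
\text{the map }M\to M\otimes_{k[[u]]}\Ob,\quad x\mapsto x\otimes u^\lambda,\quad\text{is injective.}
\end{equation}
Indeed, $u^\lambda\notin u\Ob$ because $\lambda<1$. The quotient of $\Ob$ by $k[[u]]\cdot u^\lambda$ is therefore torsion-free, hence flat, over $k[[u]]$.

To prove (1), let $y_1,\dots,y_d\in A$ be linearly independent. They span a free $\Ob/u$-submodule $P$ of rank $d$ in $H^m(D/u)\otimes\Ob$. By (\ref{eq:ker}), the kernel of $\iota|P$ lies in $u^{1-\delta-\epsilon}P$. Hence $\iota(u^\epsilon P)$ surjects onto
\[
u^\epsilon P/u^{1-\delta-\epsilon}P\simeq(\Ob/u^{1-\lambda})^d,
\]
and so it needs at least $d$ generators. By (\ref{eq:im}), it is contained in a module generated by $\dim B$ elements. Over a valuation ring, a finitely generated submodule of a module with $b$ generators can be generated by $b$ elements. Therefore $d\leq\dim B$.

To prove (2), let $e\in\Fp[G]$ kill $B$ and let $y\in A$. Then $u^\epsilon\iota(ey)=0$ by (\ref{eq:im}), so $ey\otimes u^\lambda=0$ by (\ref{eq:ker}), and $ey=0$ by (\ref{eq:pure}).

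To prove (3), let $y\in A$, and let $z\in H^{m+1}(D/u^{r+n})$ be its boundary for the triangle
\[
D/u^{r+n}\stackrel{u}{\longrightarrow}D/u^{r+n+1}\longrightarrow D/u.
\]
The reduction $\bar z\in H^{m+1}(D/u^r)$ of $z$ is the obstruction to lifting $y$ mod $u^{r+1}$. By (\ref{eq:im}), the class $u^\epsilon\iota(y)$ lies in the image of $\alpha_1$, so it lifts to $H^m(V/u^{r+n+1})$. Hence $u^\epsilon\iota(z)=0$. By Lemma \ref{l:almost}, $z\otimes u^{2\epsilon}$ maps to zero in $H^{m+1}(D_\infty/u^{r+n})$. Lemma \ref{l:loss}(2) now gives $\bar z\otimes u^\lambda=0$, and so $\bar z=0$ by (\ref{eq:pure}).
\end{proof}

\section{de Rham Theory for Singular Schemes}
\label{sec:dr}

Throughout this section, $g:\cU\to\cX$ is a $W$-morphism with $\cU$ smooth and $\cX$ proper and flat. The statements in the introduction are the case where $\cU$ is the smooth locus of $\cX$ over $W$; by flatness, $U$ is then the smooth locus of $X$.

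\begin{theorem}
\label{thm:degen}
If $s+t<p-1$, then all differentials of the Hodge-de Rham spectral sequence of $U$ vanish on the image of
\[
g^*:H^t(X,\LL^s_X)\longrightarrow H^t(U,\Omega^s_U).
\]
\end{theorem}

\begin{proof}
Let $m=s+t$ and $\eta\in H^t(X,\LL^s_X)$. The class $\theta(g^*\eta)=g^*\theta(\eta)$ lies in the space $A$ of Proposition \ref{prop:core}, so it lifts modulo every power of $u$. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\begin{theorem}
\label{thm:betti}
If $m<p-1$, then
\begin{align*}
\sum_{s+t=m}\rk\big(H^t(X,\LL^s_X)\to H^t(U,\Omega^s_U)\big)
&\leq\rk\big(H^m_{\dR}(X)\to H^m_{\dR}(U)\big)\\
&\leq\rk\big(H^m(\cX_{\Kb},\Fp)\to H^m(\cU_{\Kb},\Fp)\big).
\end{align*}
\end{theorem}

\begin{proof}
By (P1) and the perfectness of $k$, the middle term is $\dim A$. The first inequality holds because $\theta$ is functorial and, by Lemma \ref{l:cone}, injective for $\cU$. The second is Proposition \ref{prop:core}(1).
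\end{proof}

When $\cX$ is smooth and $g$ is the identity, Theorem \ref{thm:degen} is the degeneration theorem of Deligne-Illusie in degrees less than $p-1$, and the inequalities of Theorem \ref{thm:betti} are equalities by \cite{fm}.

\begin{remark}
\label{rmk:interior}
Both theorems have consequences which do not mention the cotangent complex. Let $U$ be the smooth locus of $X$ and let $\mathcal{I}$ be the ideal of its complement. For $j$ large, the image of $H^t(X,\mathcal{I}^j\Omega^s_X)$ in $H^t(U,\Omega^s_U)$ is contained in that of $H^t(X,\LL^s_X)$. To see this, let $d=\dim X$ and consider the triangle
\[
\tau^{\geq-d}\LL^s_X\longrightarrow\Omega^s_X\longrightarrow\mathcal{P}.
\]
The complex $\mathcal{P}$ is bounded, has coherent cohomology, and vanishes on $U$. Deligne's formula \cite[Appendix]{rd} gives $\varinjlim_j\Hom(\mathcal{I}^j\Omega^s_X,\mathcal{P})=0$, so for $j$ large the inclusion of $\mathcal{I}^j\Omega^s_X$ factors through $\tau^{\geq-d}\LL^s_X$. Finally, $H^t(X,\LL^s_X)=H^t(X,\tau^{\geq-d}\LL^s_X)$ for $t\geq0$. For example, if $s<p-1$, then every global $s$-form on $X$ which vanishes to sufficiently high order along the singular locus is closed on $U$.
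\end{remark}

\section{Kodaira Vanishing for Singular Schemes}
\label{sec:van}

\subsection{The Vanishing Theorem}
The topological input is Deligne's weak Lefschetz theorem for non-proper varieties. We include its short proof.

\begin{lemma}
\label{l:lefschetz}
Let $P$ be a smooth separated $\Kb$-scheme of finite type and pure dimension $n+1$, and let $f:P\to\mathbb{A}^{r+1}$ be quasi-finite. For $a=(a_0,\dots,a_r)$, let $H_a$ be the affine hyperplane $\sum a_ix_i=1$. For all $a$ in a dense open subset of $\mathbb{A}^{r+1}$, the map
\[
H^m(P,\Fp)\longrightarrow H^m(f^{-1}H_a,\Fp)
\]
is an isomorphism for $m<n$.
\end{lemma}

\begin{proof}
Regard $f$ as a map to $\mathbb{P}=\mathbb{P}^{r+1}$, and set $\mathcal{K}=Rf_*\Fp$. Since $f$ is quasi-finite, $\mathcal{K}$ lies in perverse degrees at least $n+1$ \cite[2.2.5]{bbd}. The universal hyperplane is smooth over $\mathbb{P}$. Smooth base change, followed by generic base change over the dual projective space \cite[Th.~finitude, 1.9]{sga}, shows that $\mathcal{K}|H$ computes the cohomology of $f^{-1}H$ for a general hyperplane $H$. Since $\mathbb{P}\setminus H$ is affine, Artin vanishing \cite[\S 4.1]{bbd} gives $H^i_c(\mathbb{P}\setminus H,\mathcal{K})=0$ for $i\leq n$.
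\end{proof}

We state the vanishing theorem for a coherent sheaf, so that it applies to Weil divisors as well as to line bundles.

\begin{theorem}
\label{thm:van}
Let $\cX$ be proper and flat over $W$, and let $\cU\subset\cX$ be an open subscheme which is smooth of pure relative dimension $n$. Let $\cF$ be a coherent sheaf on $\cX$ which is invertible on $\cU$, and let $F=\cF|X$. Suppose that for some integer $N>1$ prime to $p$, there are maps
\[
\sigma_0,\dots,\sigma_r:\Sym^N\cF\longrightarrow\OO_{\cX}
\]
which generate $(\cF|\cU)^{-N}$ and define an immersion $\cU\to\mathbb{P}^r_W$. Then
\[
H^m(X,F)\longrightarrow H^m(U,F)
\]
is zero for $m<\min(n,p-1)$.
\end{theorem}

\begin{proof}
Let $P$ be the $\mathbb{G}_m$-torsor $\Spec\bigoplus_{i\in\Z}\cF^i$ over $\cU_{\Kb}$. The $\sigma_i$ are functions on $P$, and they define a quasi-finite map $f:P\to\mathbb{A}^{r+1}$. Choose $a\in W^{r+1}$ so that Lemma \ref{l:lefschetz} applies to it, and so that $\sigma=\sum a_i\sigma_i$ cuts out a divisor $\cD\subset\cU$ which is smooth over $W$. This is possible by Bertini's theorem on the two fibers, since the $W$-points reducing into a dense open subset of $\mathbb{A}^{r+1}_k$ are Zariski dense in $\mathbb{A}^{r+1}_{\Kb}$.

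Let $\mathcal{R}$ be obtained from $\Sym\cF$ by imposing the relations $x=\sigma(x)$ for $x\in\Sym^N\cF$, and then dividing by the $p$-power torsion. It is a finite $\Z/N$-graded $\OO_{\cX}$-algebra. Thus $\cX'=\Spec\mathcal{R}$ is proper and flat over $W$, and carries an action of the cyclic group $G=\mu_N(W)$. The preimage $\cU'$ of $\cU$ is the usual cyclic cover
\[
\cU'=\Spec\bigoplus_{i=0}^{N-1}(\cF|\cU)^i
\]
branched along $\cD$. It is smooth over $W$ because $N$ is prime to $p$. We have no control over the singularities of $\cX'$, and we need none.

Let $e=1-\frac1N\sum_{\gamma\in G}\gamma\in\Fp[G]$. We claim that this idempotent kills $H^m(\cU'_{\Kb},\Fp)$ for $m<n$. Identify $\cD$ with the ramification divisor, and consider the Gysin sequence
\[
H^{m-2}(\cD_{\Kb},\Fp(-1))\longrightarrow H^m(\cU'_{\Kb},\Fp)\longrightarrow H^m((\cU'\setminus\cD)_{\Kb},\Fp).
\]
The group $G$ acts trivially on the first term. The scheme $(\cU'\setminus\cD)_{\Kb}$ is $G$-equivariantly isomorphic to the hypersurface $\sigma=1$ in $P$, so the last term is $H^m(P,\Fp)$ by Lemma \ref{l:lefschetz}. The action of $G$ on $P$ extends to the connected group $\mathbb{G}_m$, so $G$ acts trivially on this term too. The claim follows.

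Now let $x\in H^m(X,F)$ with $m<\min(n,p-1)$. The map $\cF\to\mathcal{R}$ sends $x$ to a class in $H^m(X',\OO_{X'})$. Its restriction $y\in H^m(U',\OO_{U'})$ is $x|U$, regarded as an element of the direct summand $H^m(U,F)$. Since $G$ acts on this summand through a non-trivial character, $ey=y$. Proposition \ref{prop:core}(2), applied to $\cU'\subset\cX'$, gives $\theta(y)=e\theta(y)=0$. By Lemma \ref{l:cone}, $y=0$.
\end{proof}

\begin{corollary}
\label{cor:kodaira}
Let $\cX$ be proper and flat over $W$, with $X$ of pure dimension $n$. Let $U$ be the smooth locus of $X$, and let $L$ be an ample line bundle on $X$ which lifts to $\cX$. Then
\[
H^m(X,L^{-1})\longrightarrow H^m(U,L^{-1})
\]
is zero for $m<\min(n,p-1)$. If $X$ is Cohen-Macaulay and smooth outside a closed subset of codimension $c\leq n$, then $H^m(X,L^{-1})=0$ for $m<\min(c,p-1)$.
\end{corollary}

\begin{proof}
A lift $\cL$ of $L$ is ample, so $\cL^N$ is very ample for some $N>1$ prime to $p$. Apply Theorem \ref{thm:van} with $\cF=\cL^{-1}$, taking for $\cU$ the locus where $\cX$ is smooth of relative dimension $n$. This proves the first assertion. It shows that $H^m(X,L^{-1})$ is a quotient of the local cohomology group $H^m_{X\setminus U}(X,L^{-1})$, which vanishes for $m<c$ when $X$ is Cohen-Macaulay.
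\end{proof}

The same argument gives a theorem of Kawamata-Viehweg type.

\begin{corollary}
\label{cor:weil}
Let $\cX$ be a normal integral projective flat $W$-scheme of relative dimension $n<p$, and suppose $X$ is smooth outside finitely many points. Let $\mathcal{E}$ be a Weil divisor on $\cX$ such that $N\mathcal{E}$ is Cartier and ample for some $N$ prime to $p$. If $\cF=\OO_{\cX}(-\mathcal{E})$ is Cohen-Macaulay, then $H^m(X,\cF|X)=0$ for all $m<n$.
\end{corollary}

\begin{proof}
We may assume that $N>1$ and that $N\mathcal{E}$ is very ample. The sheaf $\cF$ is invertible on the smooth locus $\cU$ of $\cX$, and sections of $\OO_{\cX}(N\mathcal{E})$ give maps $\Sym^N\cF\to\OO_{\cX}$. So Theorem \ref{thm:van} applies. Since $\cF|X$ has depth $n$ at every closed point, restriction to $U$ is injective on $H^m$ for $m<n$.
\end{proof}

\subsection{Lifts Modulo a Power of $p$ Do Not Suffice}
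We finish by showing that the lift to $W$ in Corollary \ref{cor:kodaira} cannot be replaced by a lift to $W_r=W/p^r$. The idea is that any smooth projective surface lifts to $W_r$ once a single point has been made sufficiently singular.

\begin{proposition}
\label{prop:pinch}
For every $r\geq1$, there is an integral projective surface $X$ over $k$ which is smooth outside one point $y$, together with an ample line bundle $L$, such that $(X,L)$ has a flat lift to $W_r$ and
\[
H^1(X,L^{-1})\longrightarrow H^1(X\setminus y,L^{-1})
\]
is non-zero.
\end{proposition}

\begin{proof}
By \cite{raynaud}, there is a smooth projective surface $Y$ with an ample line bundle $L_Y$ such that $H^1(Y,L_Y^{-1})\neq0$. Write $L_Y=\OO_Y(E_1-E_2)$, where $E_1$ and $E_2$ are smooth curves meeting transversally. Choose a closed point $y$ outside them and set $U=Y\setminus y$. Since $U$ is a non-proper surface, $H^2(U,-)$ vanishes on coherent sheaves \cite{kleiman}. Hence $(U,E_1,E_2)$ has a lift $(\tilde U,\tilde E_1,\tilde E_2)$ to $W_r$.

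Let $\Spec R$ be an affine neighborhood of $y$ in $Y$ which misses the $E_i$, and set
\[
\tilde R=\Gamma(\Spec R\setminus y,\OO_{\tilde U}).
\]
The ideals $p^i\OO_{\tilde U}$ induce a finite filtration of $\tilde R$ whose graded pieces embed in $R$. For $b\in R$, the $p^r$-th powers of local lifts of $b$ glue to an element of $\tilde R$. It follows that $R$, and hence $\tilde R$, is finite over a finitely generated $W_r$-subalgebra of $\tilde R$. Thus $\tilde R$ is finitely generated, $\Spec R\to\Spec\tilde R$ is a finite homeomorphism, and $\Spec\tilde R$ agrees with $\tilde U$ away from $y$. It need not be flat over $W_r$ at $y$, and we correct this by passing to a subring.

Let $J\subset\tilde R$ be the ideal of $y$. The modules $\tilde R[p^i]/p^{r-i}\tilde R$ are killed by a power of $J$. By the Artin-Rees lemma, for $M$ large we have
\[
J^{2M}\cap\tilde R[p^i]\subset p^{r-i}J^M\qquad(0\leq i\leq r).
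\]
By Krull's intersection theorem, we may also assume that $p^{r-1}\notin J^M$.

Like every $W_r$-module, $J^{2M}$ is a direct sum of cyclic modules $W_rx_\beta$. If $x_\beta$ has annihilator $(p^{i_\beta})$, write $x_\beta=p^{r-i_\beta}z_\beta$ with $z_\beta\in J^M$. The elements $p^{r-1}z_\beta=p^{i_\beta-1}x_\beta$ are linearly independent over $k$, so the $z_\beta$ are a basis of a free $W_r$-module $I$. We have $J^{2M}\subset I\subset J^M$, and therefore $I\cdot I\subset I$. Consequently
\[
T=W_r\oplus I
\]
is a subring of $\tilde R$ which is flat over $W_r$. It contains the ideal $J^{2M}$, which has finite colength. So $\tilde R$ is finite over $T$, the ring $T$ is finitely generated by the Artin-Tate lemma, and $\Spec\tilde R\to\Spec T$ is a bijection which is an isomorphism away from $y$.

Glue $\Spec T$ to $\tilde U$ to obtain a flat $W_r$-scheme $\tilde X$, and let $X$ be its special fiber. The map $T/p\simeq p^{r-1}T\to R$ is injective, so $X$ is integral. There is a finite bijective map $\nu:Y\to X$ which is an isomorphism over $U$, and so $X$ is proper. The line bundle $L=\OO_X(E_1-E_2)$ lifts to $\OO_{\tilde X}(\tilde E_1-\tilde E_2)$, and it is ample because $\nu^*L=L_Y$.

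Finally, $H^1(X,L^{-1})\to H^1(Y,L_Y^{-1})$ is surjective since $\nu_*\OO_Y/\OO_X$ is supported at $y$, and $H^1(Y,L_Y^{-1})\to H^1(U,L^{-1})$ is injective since $Y$ has depth $2$ at $y$. The composite is therefore non-zero.
\end{proof}

For odd $p$, Corollary \ref{cor:kodaira} shows that none of these polarized surfaces lifts to $W$.

\end{document}
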